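\documentclass[12pt]{amsproc}
\usepackage{amssymb,amsthm,amsmath,booktabs}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lt}{\trianglelefteq}
\newcommand{\rt}{\trianglerighteq}
\newcommand{\nrt}{\ntrianglerighteq}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[On the existence of designs of perfect matchings]{On the existence of designs in the\\ association scheme of perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bamberg and Klawuhn characterised the $\lambda$-factorisations of $K_{2n}$ as Delsarte designs and deduced divisibility conditions on their index. We refine their characterisation over the integers and show, for every partition $\lambda$, that these conditions are sufficient outside a polynomially bounded range of indices and their complements. For fixed $t=n-\lambda_1$, they are sufficient from index $O(n^t\log^2n)$ onwards. The resulting designs have size within a factor $O(\log^2 n)$ of the number of independent equations defining them. This settles the existence part of three questions of Bamberg and Klawuhn.
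\end{abstract}

\maketitle

\section{Introduction}

A 1-factorisation of the complete graph $K_{2n}$ covers each edge once by perfect matchings. A \emph{hyperfactorisation} \cite{JV} covers all pairs of disjoint edges equally often. Cameron \cite{Cam} obtained hyperfactorisations from hyperovals when $2n=2^a+2$, and Boros, Jungnickel and Vanstone \cite{BJV} found non-trivial ones for all $n\ge5$. Much less is known about covering all sets of $t$ disjoint edges equally often. Kiermaier and Klawuhn \cite{KK} recently described this existence problem as wide open.

Bamberg and Klawuhn \cite{BK} placed these objects in a common framework. For $\lambda\vdash n$, a \emph{$\lambda$-factorisation of index $c>0$} is a set $D$ of perfect matchings such that each set partition of shape $2\lambda$ is refined by exactly $c$ members of $D$. The problem above is the case $\lambda=(n-t,1^t)$. Put
\[
c_{\max}=\prod_i(2\lambda_i-1)!!,\qquad N_\lambda=\frac{(2n-1)!!}{\prod_i(2\lambda_i-1)!!}.
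\]
Then $|D|=cN_\lambda$, and the set of all perfect matchings has index $c_{\max}$. The main theorem of \cite{BK} says that $D$ is a $\lambda$-factorisation exactly when its dual distribution vanishes at every $\mu\neq(n)$ that dominates $\lambda$. It follows that $D$ is a $\mu$-factorisation for all $\mu\rt\lambda$, and so $c$ must be \emph{admissible}, that is,
\[
cN_\lambda/N_\mu\in\Z\quad\text{for all }\mu\rt\lambda.
\]

The characterisation does not say whether such designs exist, or whether there are further arithmetic obstructions. Our main result answers both questions, except at the two ends of the range of indices.

\begin{Theorem}\label{thm:main}
There are an absolute constant $C$ and constants $C_t$ with the following property. Let $\lambda\vdash n$ with $t=n-\lambda_1\ge1$, and let $c$ be an integer satisfying at least one of
\begin{enumerate}
\item[(a)] $\min(c,\,c_{\max}-c)\ge CN_\lambda^{16}$;
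\item[(b)] $\min(c,\,c_{\max}-c)\ge C_t\,n^t\log^2n$.
\end{enumerate}
Then a $\lambda$-factorisation of index $c$ exists if and only if $c$ is admissible.
\end{Theorem}

Some restriction on $c$ is needed. Index 1 is admissible for $(2,1^{n-2})$, but does not occur for $n\ge4$ \cite[\S4]{BK}. We do not determine the least possible index.

We give two corollaries. For every $\lambda$, the trivial lower bound $N_\lambda$ on the size of a $\lambda$-factorisation is correct up to an absolute constant in the exponent (Corollary \ref{cor:small}). For fixed $t$ and large $n$, there is a $\lambda$-factorisation that is a $\mu$-factorisation \emph{only} for $\mu\rt\lambda$, so the implications found in \cite{BK} are the only ones (Corollary \ref{cor:sharp}).

Part (a) is proved in Section \ref{sec:integral}. It combines an integral form of the characterisation with a theorem of Kuperberg, Lovett and Peled \cite{KLP}, who treated $t$-wise uniform sets of permutations in a similar way. For fixed $t$, a $\lambda$-factorisation is defined by $\Theta(n^{2t})$ independent equations, and their theorem needs more than $n^{12t}$ matchings. Part (b) needs only $O(n^{2t}\log^2n)$. Up to the logarithms, this is the bound that Carath\'eodory's theorem gives when arbitrary positive weights are allowed. Its proof, in Section \ref{sec:designs}, is an absorption argument.

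\section{Preliminaries}

This section sets up notation and collects the results that we use.

\subsection{The perfect matching association scheme}

We write $\lambda'$ for the conjugate of $\lambda$, and put $\lambda!=\prod_i\lambda_i!$ and $\binom n\lambda=n!/\lambda!$. A set partition or a tableau on $[2n]=\{1,\dots,2n\}$ has \emph{type} $\mu$ if its shape is $2\mu$.

Let $\M$ be the set of perfect matchings of $K_{2n}$. We regard vectors in $\R^\M$ both as functions and as formal sums of matchings, with the standard inner product. Let $u\in\R^\M$ be the uniform probability distribution. For a set partition $P$ of type $\mu$, let $\one_P$ be the characteristic vector of the set of matchings refining $P$. Thus $\langle u,\one_P\rangle=1/N_\mu$.

The eigenspaces of the scheme give a decomposition $\R^\M=\bigoplus_{\mu\vdash n}V_\mu$, where $V_\mu$ is the irreducible $S_{2n}$-module indexed by $2\mu$. We use the main theorem of \cite{BK} in the following form, which is what its proof establishes.

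\begin{Theorem}[{\cite[\S4.1]{BK}}]\label{thm:BK}
The vectors $\one_P$ of type $\lambda$ span $W_\lambda:=\bigoplus_{\mu\rt\lambda}V_\mu$.
\end{Theorem}

For $\lambda\ne(n)$ we have
\begin{equation}\label{eq:sizes}
\max(n,\lambda'!)\le\binom n\lambda\le N_\lambda,\qquad
\dim W_\lambda\le\binom{2n}{2\lambda}=N_\lambda\binom n\lambda\le N_\lambda^2 .
\end{equation}
Here we use $\binom{2n}{2\lambda}\ge\binom n\lambda^2$, and the fact that the row and column groups of a tableau meet trivially.

\subsection{Three tools}

\begin{Theorem}[{\cite[Theorem 2.4]{KLP}}]\label{thm:KLP}
Let $B$ be a finite set, and let $V\le\Q^B$ contain the constants and be invariant under a transitive group of permutations of $B$. Let $c_2,c_3\ge1$ be integers. Suppose that $V$ is spanned by integer vectors of $\ell_\infty$-norm at most $c_2$, and $V^\perp$ by integer vectors of $\ell_1$-norm at most $c_3$. Let $N$ be an integer such that $x-\frac N{|B|}\one_B\in V^\perp$ for some $x\in\Z^B$. If
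\[
\min(N,|B|-N)\ge C'c_2c_3^2(\dim V)^6\log^6(2c_3\dim V),
\]
where $C'$ is an absolute constant, then $x$ can be chosen in $\{0,1\}^B$.
\end{Theorem}

The next lemma is the rounding argument of Beck and Fiala \cite{BF}.

\begin{Lemma}\label{lem:BF}
Let $v_1,\dots,v_k$ be real vectors with $\|v_i\|_1\le K$. For all real $z_i$ there are integers $z_i'$ with $\|\sum_i(z_i-z_i')v_i\|_\infty\le K$.
\end{Lemma}

\begin{proof}
Suppose that $h>0$ coefficients are not integers. There are fewer than $h$ coordinates in which the absolute values of the corresponding vectors sum to more than $K$. Move these $h$ coefficients, keeping those coordinates of $\sum z_iv_i$ fixed, until one becomes an integer, and repeat. Each coefficient stays in a unit interval, so a coordinate changes by at most $K$ after it is released.
\end{proof}

An \emph{FI-module} over $\Q$ is a functor from finite sets and injections to $\Q$-vector spaces. It is \emph{finitely generated} if it is spanned by the images of finitely many elements under injections.

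\begin{Theorem}[{\cite[Theorem A]{CEFN}}]\label{thm:FI}
Every submodule of a finitely generated FI-module over $\Q$ is finitely generated.
\end{Theorem}

\section{Designs over the integers}\label{sec:integral}

In this section we show that admissibility is the only arithmetic obstruction, and prove Theorem \ref{thm:main}(a).

\subsection{Two bases}

Let $T$ be a tableau of type $\mu$, and let $P(T)$ be its partition into rows. Let $m_T$ be the matching that joins, in every row and for every $i$, the entries in columns $2i-1$ and $2i$. Define
\[
\Delta_T=\sum_\sigma\operatorname{sgn}(\sigma)\,\sigma m_T,
\]
where $\sigma$ runs over the permutations that preserve each even-numbered column and fix all other entries. This is a product of determinants, one for each pair of columns. It has $\mu'!$ distinct terms, and a transposition within any column of $T$ negates it.

Up to signs, the first basis below is the multilinear part of the basis of standard products of Pfaffians of De Concini and Procesi \cite{DP}; see also Hu \cite{Hu}. We include a proof because we need both bases together.

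\begin{Theorem}\label{thm:basis}
Let $U$ be a set of partitions of $n$ that is closed upwards under dominance.
\begin{enumerate}
\item[(i)] If $P$ has type $\kappa$, $T$ has type $\mu$ and $\langle\one_P,\Delta_T\rangle\ne0$, then $\kappa\lt\mu$. Moreover, $\langle\one_{P(T)},\Delta_T\rangle=1$.
\item[(ii)] As $T$ runs over the standard tableaux of all types, both $(\one_{P(T)})$ and $(\Delta_T)$ are bases of $\Z^\M$.
\item[(iii)] Let $W_U$ be the real span of all $\one_P$ with type in $U$. The members of the first basis with type in $U$ form a basis of $W_U\cap\Z^\M$. The members of the second with type outside $U$ form a basis of $W_U^\perp\cap\Z^\M$.
\end{enumerate}
\end{Theorem}

\begin{proof}
If two entries of a column of $T$ lie in one part of $P$, then their transposition fixes $\one_P$ and negates $\Delta_T$, so the inner product is zero. Otherwise $\kappa\lt\mu$ by the dominance lemma \cite[Lemma 2.2.4]{Sag}. The only term of $\Delta_T$ refining $P(T)$ is $m_T$. This proves (i).

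Let $S,T$ be standard of the same type, with $\langle\one_{P(S)},\Delta_T\rangle\ne0$. No row of $S$ meets a column of $T$ twice, so the tabloid of $S$ is the image of that of $T$ under a column permutation of $T$. It is therefore dominated by the tabloid of $T$ \cite[\S\S2.4--2.5]{Sag}. Together with (i), this shows that the matrix $(\langle\one_{P(S)},\Delta_T\rangle)$, indexed by standard tableaux of all types, is unitriangular in a suitable order. Its order is $\sum_\mu\dim V_\mu=|\M|$. It is thus a product of two square integer matrices, which must both be unimodular. This proves (ii).

By (i), the two families in (iii) lie in $W_U$ and $W_U^\perp$, respectively. Their sizes sum to $|\M|$, so they span these spaces. Each is part of a basis of $\Z^\M$, and (iii) follows.
\end{proof}

A \emph{signed $\lambda$-factorisation of index $c$} is a vector $x\in\Z^\M$ with $\langle x,\one_P\rangle=c$ for all $P$ of type $\lambda$. By Theorem \ref{thm:BK}, this means that $x-cN_\lambda u\in W_\lambda^\perp$. We obtain an analogue of the theorem of Graver and Jurkat \cite{GJ} and Wilson \cite{Wil} on block designs.

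\begin{Theorem}\label{thm:signed}
A signed $\lambda$-factorisation of index $c$ exists if and only if $c$ is admissible.
\end{Theorem}

\begin{proof}
The functional $f\mapsto cN_\lambda\langle u,f\rangle$ takes the value $cN_\lambda/N_\mu$ on vectors $\one_P$ of type $\mu$. By Theorems \ref{thm:BK} and \ref{thm:basis}, it is integral on $W_\lambda\cap\Z^\M$ exactly when $c$ is admissible. This lattice is a direct summand of $\Z^\M$, so its integral functionals are precisely the maps $\langle x,\cdot\rangle$ with $x\in\Z^\M$.
\end{proof}

\subsection{Existence for every partition}

\begin{Lemma}\label{lem:short}
For $\lambda\ne(n)$, the space $W_\lambda^\perp$ is spanned by integer vectors of $\ell_1$-norm at most $n\,\lambda'!$.
\end{Lemma}

\begin{proof}
The space is spanned by the $\Delta_T$ of types $\nu\nrt\lambda$. Fix such a $T$, and choose $\kappa\rt\nu$ maximal subject to $\kappa\nrt\lambda$. Identify the matchings between the odd-numbered and the even-numbered columns of $T$ with $S_n$, so that $m_T$ is the identity. Then $\Delta_T$ is the signed sum $a_{\nu'}$ of a Young subgroup of shape $\nu'$.

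By Young's rule, the two-sided ideal of $\Q[S_n]$ generated by $a_{\nu'}$ is the sum of the simple components indexed by the partitions $\rho\lt\nu$. Hence $a_{\nu'}$ is a linear combination of elements $\sigma a_{\kappa'}\tau$. Each of these is a vector $\Delta_{T'}$ of type $\kappa$, so it lies in $W_\lambda^\perp$ and has norm $\kappa'!$.

Move a box from the last row of $\kappa$ to the first, obtaining $\eta$. Then $\kappa'!\le n\,\eta'!$. Maximality gives $\eta\rt\lambda$, so $\eta'\lt\lambda'$, and $\eta'!\le\lambda'!$ because the factorial is log-convex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Admissibility is necessary by Theorem \ref{thm:signed}. For the converse, apply Theorem \ref{thm:KLP} to $V=W_\lambda\cap\Q^\M$ with $N=cN_\lambda$, $c_2=1$ and $c_3=n\,\lambda'!$. Theorem \ref{thm:signed} supplies the integer vector. By \eqref{eq:sizes}, both $c_3$ and $\dim V$ are at most $N_\lambda^2$, so the required lower bound on $\min(N,|\M|-N)$ is $O(N_\lambda^{17})$.
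\end{proof}

\begin{Corollary}\label{cor:small}
There is an absolute constant $C''$ such that, for every partition $\lambda$, there is a $\lambda$-factorisation of size at most $N_\lambda^{C''}$.
\end{Corollary}

\begin{proof}
We may assume that $t=n-\lambda_1\ge1$. Let $L$ be the least common multiple of the numbers $\binom{2n}{2\mu}$ with $\mu\rt\lambda$. If $L$ divides $N$, then $N/N_\lambda$ is admissible. We claim that $L\le N_\lambda^{O(1)}$.

With $\Lambda$ the von Mangoldt function, we have $\log\binom{2n}{2\mu}=\sum_q\Lambda(q)k_q(\mu)$, where $k_q(\mu)=\lfloor2n/q\rfloor-\sum_i\lfloor2\mu_i/q\rfloor\ge0$. Also $\log L\le\sum_q\Lambda(q)\max_\mu k_q(\mu)$. For $q>2t$ we have $k_q(\mu)\le\lfloor2n/q\rfloor-\lfloor2\lambda_1/q\rfloor=k_q(\lambda)$, so these $q$ contribute at most $\log\binom{2n}{2\lambda}$. For $q\le2t$, concavity gives
\[
k_q(\mu)\le\sum_i\min(1,2\mu_i/q)\le1+\sum_{i\ge2}\min(1,2\lambda_i/q).
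\]
By the estimates of Chebyshev and Mertens, these $q$ contribute $O(t+\sum_{i\ge2}\lambda_i\log(t/\lambda_i))$. This is $O(\log\binom n\lambda)$, since $\binom n\lambda\ge\lambda'!\ge2^t$ and $\binom n\lambda\ge e^{-t}\prod_{i\ge2}(t/\lambda_i)^{\lambda_i}$. The claim follows from \eqref{eq:sizes}.

Let $N$ be the least multiple of $L$ with $N\ge CN_\lambda^{17}$. If $2N\le|\M|$, then apply Theorem \ref{thm:main}(a). Otherwise $\M$ itself is small enough.
\end{proof}

\section{Designs of small index}\label{sec:designs}

Throughout this section, $t\ge1$ is fixed, $n$ is sufficiently large in terms of $t$, and implied constants depend only on $t$. Put $d=(2n)^{2t}$.

Let $\M_j$ be the set of matchings of $K_{2n}$ with $j$ edges. For a formal sum $x$ of matchings, define $\phi_j(x)\in\R^{\M_j}$ by
\[
\phi_j(x)(F)=\sum_{m\supseteq F}x(m).
\]
For $x\in\R^\M$, the vector $\phi_j(x)$ determines $\phi_i(x)$ for $i<j$, and it determines $\langle x,\one_P\rangle$ whenever the type $\kappa$ of $P$ has $\kappa_1\ge n-j$. Theorem \ref{thm:basis}(i) gives
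\begin{equation}\label{eq:vanish}
\phi_i(\Delta_T)=0\quad\text{if $T$ has type $\mu$ and $i<n-\mu_1$.}
\end{equation}

The functions $m\mapsto[F\subseteq m]$ with $F\in\M_t$ span $W=W_{(n-t,1^t)}$, so $\dim W\le d$. Let $\mathcal B=\{f\in W:\E|f|\le1\}$, where $\E$ is the average over $\M$, and define the seminorm
\[
\|x\|=\max_{f\in\mathcal B}\,\langle x,f\rangle .
\]
Then $\|u\|=1$, and the Hahn--Banach theorem gives
\begin{equation}\label{eq:dual}
\|x\|=\min\{|\M|\,\|x'\|_\infty : x'\in\R^\M,\ \phi_t(x')=\phi_t(x)\}.
\end{equation}

We shall prove the following theorem, which turns every nearly uniform integer vector into a set.

\begin{Theorem}\label{thm:robust}
There is a constant $C_t'$ with the following property. Let $C_t'd\log^2n\le N\le n^{18t}$. Let $x\in\Z^\M$ have entries summing to $N$, with $\|x-Nu\|\le N/2$, and let $\mathcal E\subseteq\M$ with $|\mathcal E|\le N$. Then there is a set $D\subseteq\M\setminus\mathcal E$ with $\phi_t(\one_D)=\phi_t(x)$.
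\end{Theorem}

As in the absorption method for block designs (see \cite{Kee}), we reserve some trades, choose the other matchings at random, and use the trades to remove the error. We correct $\phi_1,\dots,\phi_t$ in turn. For each of them, trades of $O(\log n)$ decreasing sizes reduce the error, and a final family removes it exactly. Each size needs only $O(d\log n)$ distinct trades.

\subsection{Sampling}

The next lemma is a variant, for transitive group actions, of the sampling estimate behind Talagrand's theorem on subspaces of $L_1$ \cite{Tal}.

\begin{Lemma}\label{lem:sample}
Let a group act transitively on a finite set $\Omega$, and let $Y\le\R^\Omega$ be invariant, with $\dim Y\le d$. Let $\omega_1,\dots,\omega_k$ be independent random points with $\sum_i\Pr(\omega_i=\omega)\le\rho/|\Omega|$ for all $\omega$, where $d\log n\le\rho\le n^{O(1)}$. If $\psi(s)=s$ or $\psi(s)=|s|$, then
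\[
\E\sup_{f\in Y,\ \E|f|\le1}\Big|\sum_i\big(\psi(f(\omega_i))-\E\,\psi(f(\omega_i))\big)\Big|=O\big(\sqrt{\rho d\log n}\big).
\]
In particular, $\E\sup_f\sum_i|f(\omega_i)|=O(\rho)$.
\end{Lemma}

\begin{proof}
By symmetrisation and the contraction principle \cite[Lemma 6.3, Theorem 4.12]{LT}, the left side is at most $4\,\E\sup_f|\sum_i\varepsilon_if(\omega_i)|$, where the $\varepsilon_i$ are independent random signs.

Let $K(\omega,\omega')=\sum_af_a(\omega)f_a(\omega')$, where $(f_a)$ is an orthonormal basis of $Y$ for the uniform probability measure. Transitivity gives $K(\omega,\omega)=\dim Y$. Hence $|K|\le d$ and $\E\,K(\omega,\cdot)^2\le d$. Since $f(\omega)=\E[K(\omega,\cdot)f]$, every $f$ in the supremum has $\|f\|_\infty\le d$, and
\[
\sum_i\varepsilon_if(\omega_i)=\E_\omega[f(\omega)H(\omega)],\qquad H=\sum_i\varepsilon_iK(\omega_i,\cdot).
\]
For fixed $\omega$, the summands of $H(\omega)$ are independent, centred and bounded by $d$, with total variance at most $\rho d$. By Bernstein's inequality, $\Pr(|H(\omega)|>\tau)\le1/(\rho d^2)$ for some $\tau=O(\sqrt{\rho d\log n})$. Also $|H|\le kd\le\rho d$. Thus
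\[
\sup_f|\E_\omega[fH]|\le\tau+\rho d^2\Pr{}_{\!\omega}(|H(\omega)|>\tau),
\]
and the right side has expectation at most $\tau+1$.
\end{proof}

From now on, $R$ is an integer with $C_0d\log n\le R\le n^{18t}$, where $C_0$ is a large constant depending on $t$. For $g\in\R^{\M_j}$ with $j\le t$, define the symmetric convex set
\[
Z(g)=\big\{\E_\sigma[h(\sigma)\,\sigma g] : h\colon S_{2n}\to[-1,1]\big\}.
\]
Its support function is $\theta\mapsto\E_\sigma|\langle\theta,\sigma g\rangle|$. Let $\sigma_1,\dots,\sigma_R$ be independent uniform permutations. Apply Lemma \ref{lem:sample} to the functions $\sigma\mapsto\langle\theta,\sigma g\rangle$ on $\Omega=S_{2n}$, and compare support functions. By Markov's inequality, with probability at least $9/10$,
\begin{equation}\label{eq:zono}
\tfrac12R\,Z(g)\subseteq\Big\{\sum_{i=1}^Rz_i\,\sigma_ig : |z_i|\le1\Big\}\subseteq2R\,Z(g).
\end{equation}
In this case, rounding the coefficients of any real combination of the $\sigma_ig$ to nearest integers leaves a remainder in $R\,Z(g)$.

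If $g=\phi_j(y)$ with $y\in\R^\M$, then \eqref{eq:dual} shows that every element of $Z(g)$ has the form
\begin{equation}\label{eq:lift}
\phi_j(x'),\quad\text{where } x'=\E_\sigma[h(\sigma)\,\sigma y]\ \text{ and }\ \|x'\|\le\|y\|_1 .
\end{equation}

\subsection{Trades}

Fix $j$ with $1\le j\le t$.

\begin{Definition}
A \emph{$j$-trade} is a sum $\Delta$, with coefficients $\pm1$, of $O(1)$ distinct perfect matchings of one set $X\subseteq[2n]$, such that $|X|\le n$ and $\phi_i(\Delta)=0$ for all $i<j$. Its \emph{effect} is $\phi_j(\Delta)$. A \emph{completion} of $\Delta$ is obtained by adding the same perfect matching of $[2n]\setminus X$ to every term.
\end{Definition}

A completion has the same image as $\Delta$ under $\phi_0,\dots,\phi_j$. Indeed, its entry at any $F$ with fewer than $j$ edges inside $X$ vanishes.

We need to measure how far the reserved trades disturb uniformity. The \emph{weight} of a multiset $A$ of perfect matchings is
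\[
w(A)=\max_{f\in\mathcal B}\sum_{m\in A}|f(m)|.
\]
Thus $|A|\le w(A)$, and $\|\sum_{m\in A}z_mm\|\le w(A)$ whenever all $|z_m|\le1$. In a \emph{list} of trades, each trade has a set of permitted completions, containing at least half of its completions. All are permitted unless we say otherwise. Choose permitted completions independently and uniformly. The \emph{cost} of the list is the expected weight of the multiset of all their terms. Cost is subadditive, and is unchanged by negating trades.

A \emph{sample} of $\Delta$ is the list $\sigma_1\Delta,\dots,\sigma_R\Delta$, for independent uniform $\sigma_i$. Each term of a randomly completed $\sigma_i\Delta$ is uniform in $\M$. By Lemma \ref{lem:sample}, a sample has cost $O(R)$ with probability at least $9/10$.

Our main trades are defined as follows. Given $\mathbf r=(r_1,\dots,r_j)$, choose disjoint quadruples $(a,b,a',b')$ of distinct vertices, arranged in $j$ groups with $r_k$ quadruples in group $k$. Let $S_k$ consist of the edges $ab,a'b'$ from group $k$, and $S_k'$ of the edges $ab',a'b$. Writing disjoint union as multiplication, we obtain a $j$-trade and its effect:
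\[
\Delta_{\mathbf r}=\prod_{k=1}^j(S_k-S_k'),\qquad
g_{\mathbf r}=\prod_{k=1}^j\ \sum_{\text{group }k}(ab+a'b'-ab'-a'b).
\]
To see this, note that the terms containing $F$ cancel unless $F$ has an edge in every group.

We call the trade and its effect \emph{elementary} if $\mathbf r=(1,\dots,1)$. Let $\Gamma\le\Z^{\M_j}$ be the group generated by all elementary effects. It contains every $g_{\mathbf r}$. Let $r$ be the power of 2 with $n/(8j)<r\le n/(4j)$, and put
\[
Z_{\rm top}=Z(g_{(r,\dots,r)}),\qquad Z_{\rm el}=Z(g_{(1,\dots,1)}).
\]
If $\mathbf r'$ is obtained from $\mathbf r$ by halving an even entry, then $g_{\mathbf r}$ is a sum of two images of $g_{\mathbf r'}$. Hence
\begin{equation}\label{eq:halve}
Z(g_{\mathbf r})\subseteq2Z(g_{\mathbf r'}).
\end{equation}

First we show that the largest trades can cancel the error over the reals.

\begin{Lemma}\label{lem:top}
If $x\in\R^\M$ and $\phi_{j-1}(x)=0$, then $\phi_j(x)\in O(\|x\|)\,Z_{\rm top}$.
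\end{Lemma}

\begin{proof}
For $m\in\M$, choose a uniform sequence of $2jr$ distinct edges of $m$, with random orientations. Use them as the edges $ab,a'b'$ of $\Delta_{(r,\dots,r)}$, and let $\bar g_m$ be the expected effect. By linearity, $\bar g_m=r^j\,\E g$, where $g$ is the elementary effect formed in the same way from $2j$ edges of $m$.

Let $F\in\M_j$ have vertex set $X$, and let $m|_X$ be the set of edges of $m$ inside $X$. By symmetry, $\bar g_m(F)$ depends only on $F$ and $m|_X$. There are three cases.
\begin{itemize}
\item If $m|_X=F$, then $g(F)=1$ when each quadruple contains one edge of $F$, and $g(F)=0$ otherwise. So $\bar g_m(F)=\gamma:=(2r)^j/\binom nj=\Theta(1)$.
\item If $m|_X$ is another perfect matching of $X$, then $g(F)=0$. Otherwise $X$ would meet some quadruple in exactly $\{a,b'\}$ or $\{a',b\}$, and would not be a union of edges of $m$.
\item In the remaining case, at least $j+1$ edges of $m$ meet $X$. All must be chosen for $g(F)$ to be non-zero, so $\bar g_m(F)=O(r^jn^{-j-1})=O(1/n)$.
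\end{itemize}
By M\"obius inversion, we can write $\bar g_m(F)=\sum_{F'\subseteq m|_X}\beta(F,F')$, where $\beta(F,F')=\gamma[F=F']+O(1/n)$. Since $\phi_{j-1}(x)=0$, the terms with $|F'|<j$ vanish on summing against $x$. Therefore
\[
\sum_mx(m)\,\bar g_m=Q\,\phi_j(x),
\]
where the matrix $Q$ is independent of $x$ and block diagonal, with one block for each $X$. The blocks agree up to relabelling, have order $(2j-1)!!$, and equal $\gamma I+O(1/n)$. By the Cayley--Hamilton theorem, $I=\sum_{i=1}^{(2j-1)!!}\alpha_iQ^i$ with $\alpha_i=O(1)$.

By \eqref{eq:dual}, we may assume that $|x(m)|\le\|x\|/|\M|$ for all $m$. For uniform $m$, the random trade above is a uniform image of $\Delta_{(r,\dots,r)}$. Hence $Q\phi_j(x)\in\|x\|Z_{\rm top}$. Apply this to the vectors $x'$ of \eqref{eq:lift}, with $y$ a completion of $\Delta_{(r,\dots,r)}$. We find that $QZ_{\rm top}\subseteq2^jZ_{\rm top}$. Thus $\phi_j(x)=\sum_i\alpha_iQ^i\phi_j(x)\in O(\|x\|)Z_{\rm top}$.
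\end{proof}

Next we move an integral error into $\Gamma$.

\begin{Lemma}\label{lem:coset}
There is a list of $j$-trades of cost $O(R)$ with the following property. If $x\in\Z^\M$ and $\phi_{j-1}(x)=0$, then $\phi_j(x)$ is congruent modulo $\Gamma$ to an integer combination of its effects with coefficients $O(1)$.
\end{Lemma}

\begin{proof}
By Theorem \ref{thm:basis}(iii), $x$ is an integer combination of vectors $\Delta_T$ whose types satisfy $\mu_1\le n-j$. By \eqref{eq:vanish}, only those with $\mu_1=n-j$ contribute to $\phi_j(x)$. Such a $\Delta_T$ is a completion of a $j$-trade on at most $4j$ vertices, obtained by deleting the columns of length one. Up to relabelling, there are $O(1)$ of these trades, and they do not depend on $n$.

Fix one of them, with effect $g$, and let $G$ be the subgroup of $\Z^{\M_j}/\Gamma$ generated by the orbit of $g$. Lemma \ref{lem:top}, applied for one fixed large value of $n$, shows that $g$ is a real, and hence a rational, combination of elementary effects. So $Mg\in\Gamma$ for a positive integer $M=O(1)$. The group $G$ has exponent dividing $M$ and needs at most $d$ generators, so its composition length is $\ell=O(d)$.

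We may assume that $\ell>0$. Choose generators $g_1,\dots,g_\ell$ of $G$ from the orbit. For every $\sigma$, the elements $\sigma g_i$ also generate $G$. If a quotient $G/H$ has length $s$, then the lengths of the cyclic subgroups that they generate in $G/H$ sum to at least $s$. Averaging over $\sigma$, we see that adjoining a uniform element of the orbit to $H$ lowers $s$ by at least $s/\ell$ in expectation. A sample therefore fails to generate $G$ with probability at most $\ell e^{-R/\ell}<1/10$.

For each of the $O(1)$ trades, take a generating sample of cost $O(R)$. Their union is the required list, since coefficients can be reduced modulo $M$.
\end{proof}

The last family removes a small error exactly.

\begin{Lemma}\label{lem:exact}
There is a list of $j$-trades of cost $O(R\log n)$ such that every $e\in\Gamma\cap R\,Z_{\rm el}$ is a combination of its effects with coefficients in $\{0,\pm1\}$.
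\end{Lemma}

\begin{proof}
Let $\mathcal I$ be the set of injections $[4j]\to[2n]$, viewed as sequences of $j$ quadruples, and let $g_\iota$ be the elementary effect of $\iota\in\mathcal I$. As the vertex set varies, the rational relations among the $g_\iota$ form a submodule of the FI-module $\Q^{\mathcal I}$, which has one generator. By Theorem \ref{thm:FI}, they are spanned by integer relations of $\ell_1$-norm $O(1)$. The same then holds for the real relations.

\emph{Splitting the error.} Put $q=\lfloor n/(2j)\rfloor$. A \emph{frame} is a sequence of disjoint labelled sets
\[
A_k=\{a_{k,0},\dots,a_{k,q-1}\},\quad B_k=\{b_{k,0},\dots,b_{k,q-1}\}\qquad(1\le k\le j).
\]
Say that $\iota$ \emph{fits} the frame if its $k$-th quadruple lies in $A_k\times B_k\times A_k\times B_k$ for all $k$. A given $\iota$ fits a random frame with probability bounded away from zero. So, as in colour-coding \cite{AYZ}, there are $O(\log n)$ frames such that every $\iota$ fits one. Assign each $\iota$ to one frame that it fits. For $z\in\R^{\mathcal I}$, let $\Psi z$ be the tuple whose component at a frame is the sum of $z_\iota g_\iota$ over the $\iota$ assigned to it.

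By hypothesis, $e=\sum z_\iota g_\iota=\sum z^*_\iota g_\iota$, with $z$ integral and $|z^*_\iota|\le R/|\mathcal I|$. For any $F\in\M_j$, the proportion of $\iota$ with $g_\iota(F)\ne0$ is $O(n^{-2j})$. Hence $\|\Psi z^*\|_\infty=O(R/n^{2j})$.

Write $z-z^*=\sum_is_iv_i$, where the $s_i$ are real and the $v_i$ are integer relations of norm $O(1)$. Apply Lemma \ref{lem:BF} to the vectors $\Psi v_i$ to round the $s_i$ to integers $s_i'$. Then $z'=z-\sum s_i'v_i$ is integral, represents $e$, and satisfies $\|\Psi z'-\Psi z^*\|_\infty=O(1)$. Thus $e$ is a sum of one vector for each frame. Each is an integer combination of effects fitting that frame, and its entries are bounded by an integer $K=O(R/n^{2j})$ that does not depend on $e$.

\emph{A basis for one frame.} Fix a frame, and omit the subscript $k$. The edges $a_0b_l$ and $a_ib_i$ form a spanning tree of the complete bipartite graph on $A\cup B$. Each other edge $a_ib_l$, where $i\ne0$ and $l\ne i$, is the only non-tree edge in
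\[
s_{il}=a_ib_l+a_0b_i-a_ib_i-a_0b_l .
\]
A weighting of a tree with all vertex sums zero is itself zero. So any weighting $y$ of the bipartite graph with all vertex sums zero equals $\sum y(a_ib_l)s_{il}$. Apply this in each of the $j$ factors. The component of $e$ at our frame is a combination of the elementary effects $\prod_ks_{i_kl_k}$, and its coefficients are among its own entries. We therefore put $K$ copies of each corresponding trade in the list.

\emph{The cost.} Permit only those completions that add no edge $a_{k,i}b_{k,i}$. There are at most $n/2$ such edges, and a uniform completion adds each with probability at most $1/(2n-4j-1)$. So at least half of the completions are permitted.

Fix one of the $2^j$ ways to choose the positive or the negative term in each factor. The resulting perfect matching $m$ determines all pairs $(i_k,l_k)$. For the term $\{a_ib_l,a_0b_i\}$, the partner of $a_0$ gives $i$, and then the partner of $a_i$ gives $l$. For the term $\{a_ib_i,a_0b_l\}$, the partner of $a_0$ gives $l$, and $i$ is the only non-zero index with $a_ib_i\in m$. Thus at most $K$ trades of this frame can produce $m$, each with probability at most $2/(2n-4j-1)!!=O(n^{2j}/|\M|)$. Lemma \ref{lem:sample} applies with $\rho=O(R)$. Summing over the $2^j$ choices and the $O(\log n)$ frames completes the proof.
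\end{proof}

\begin{Lemma}\label{lem:absorb}
For every constant $K\ge1$ there is a list of $j$-trades of cost $O(KR\log n)$ with the following property. If $x\in\Z^\M$, $\phi_{j-1}(x)=0$ and $\|x\|\le KR\log n$, then $\phi_j(x)$ is the sum of the effects of a sublist.
\end{Lemma}

\begin{proof}
Pass from $\mathbf r_0=(r,\dots,r)$ to $\mathbf r_s=(1,\dots,1)$ by halving one entry at a time, so that $s=O(\log n)$. For each $i$, fix a sample of $\Delta_{\mathbf r_i}$ that has cost $O(R)$ and satisfies \eqref{eq:zono}.

Given $x$, subtract from $\phi_j(x)$ the combination in Lemma \ref{lem:coset}, leaving $e\in\Gamma$. That list has completions of weight $O(R)$. So $e=\phi_j(x')$ for some $x'$ with $\phi_{j-1}(x')=0$ and $\|x'\|=O(KR\log n)$. By Lemma \ref{lem:top} and \eqref{eq:zono}, $e$ is a real combination of the effects of the sample for $\mathbf r_0$, with coefficients $O(K\log n)$.

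Round these coefficients and subtract. By \eqref{eq:halve}, the remainder lies in $RZ(g_{\mathbf r_0})\subseteq2RZ(g_{\mathbf r_1})$. It is therefore a combination of the effects of the next sample, with coefficients in $[-4,4]$. Round, subtract and continue. The final remainder lies in $\Gamma\cap RZ_{\rm el}$, and Lemma \ref{lem:exact} applies.

None of the lists used depends on $x$. Repeat each of their trades, and its negative, as often as the bound on its coefficient requires. The total cost is $O(KR\log n)$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:robust}]
Put $K_1=1$. Given $K_j$, choose a constant $K_{j+1}$ such that the list $\mathcal L_j$ of $j$-trades from Lemma \ref{lem:absorb}, with $K=K_j$, has cost at most $\frac12(K_{j+1}-K_j)R\log n$. These constants do not depend on $R$. Now set
\[
R=\lfloor N/(6K_{t+1}\log n)\rfloor,
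\]
which lies in the allowed range if $C_t'$ is large.

Complete all the lists at random. With probability at least $2^{-t}$, the terms of each $\mathcal L_j$ have weight at most $(K_{j+1}-K_j)R\log n$. There are $n^{O(1)}$ terms, and each takes any given value with probability at most $2/\lfloor n/2\rfloor!$. Different trades are completed independently, so with probability $1-o(1)$ all terms are distinct and lie outside $\mathcal E$. Fix completions with all these properties.

Let $A$ be the set of terms with coefficient $-1$. Then $|A|\le w(A)\le N/6$. With $N'=N-|A|$, we have
\[
\|x-\one_A-N'u\|\le N/2+w(A)+|A|\le 5N/6\le N'.
\]
By \eqref{eq:dual}, there is $p\in\R^\M$ with $0\le p\le2/|\M|$ and $\phi_t(N'p)=\phi_t(x-\one_A)$. Its entries sum to 1. Draw $N'$ matchings independently from $p$. With probability $1-o(1)$, they are distinct and avoid both $\mathcal E$ and the terms of the completed trades. By Lemma \ref{lem:sample}, their sum differs from $N'p$ by a vector of expected seminorm $O(\sqrt{Nd\log n})=o(N)$. Adding a suitable outcome to $A$ gives a set $D_0$ with
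\[
\phi_0(x-\one_{D_0})=0,\qquad\|x-\one_{D_0}\|\le K_1R\log n .
\]

Suppose that $\phi_{j-1}(x-\one_{D_{j-1}})=0$ and $\|x-\one_{D_{j-1}}\|\le K_jR\log n$. Some sublist of $\mathcal L_j$ has total effect $\phi_j(x-\one_{D_{j-1}})$. For each trade in it, replace its negative terms by its positive terms. All terms are distinct, so the result is a set $D_j$. It satisfies $\phi_j(x-\one_{D_j})=0$ and, by the bound on the weight, $\|x-\one_{D_j}\|\le K_{j+1}R\log n$. Take $D=D_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $c$ be admissible. We may assume that $n$ is large, since otherwise (b) is vacuous for large $C_t$. Taking complements, we may assume that $c\le c_{\max}/2$. Put $N=cN_\lambda$, and note that $N_\lambda=\Theta(n^t)$. If $N>n^{18t}$, then part (a) applies. So assume that $2C_t'd\log^2n\le N\le n^{18t}$.

Theorem \ref{thm:signed} gives a signed $\lambda$-factorisation $x$ of index $c$. By Theorem \ref{thm:basis}, $x-Nu$ is a real combination of vectors $\Delta_T$ of types $\nu\nrt\lambda$. By \eqref{eq:vanish}, only the $O(1)$ types with $\nu_1\ge n-t$ contribute to $\phi_t$, and these have $\|\Delta_T\|_1=O(1)$.

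For each such type, choose $R=\lceil C_0d\log n\rceil$ images of one $\Delta_T$ so that \eqref{eq:zono} holds for $g=\phi_t(\Delta_T)$. Some real combination of the chosen vectors has the same image under $\phi_t$ as $x-Nu$. Round its coefficients, and subtract the result from $x$. The chosen vectors lie in $W_\lambda^\perp$, so the new $x$ is still a signed $\lambda$-factorisation of index $c$. By \eqref{eq:zono} and \eqref{eq:lift},
\begin{equation}\label{eq:close}
\|x-Nu\|=O(d\log n)=o(N).
\end{equation}
Theorem \ref{thm:robust} gives a set $D$ with $\phi_t(\one_D)=\phi_t(x)$. Since $\lambda_1=n-t$, it is a $\lambda$-factorisation of index $c$.
\end{proof}

\begin{Corollary}\label{cor:sharp}
Let $\lambda\vdash n$ with $\lambda_1=n-t$, where $n$ is large in terms of $t$. There is a set of $O(n^{2t}\log^2n)$ perfect matchings that is a $\mu$-factorisation if and only if $\mu\rt\lambda$.
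\end{Corollary}

\begin{proof}
Every multiple of $\prod_{i\ge2}(2\lambda_i-1)!!$ is admissible. So we can take $x$ as in \eqref{eq:close}, with $2C_t'd\log^2n\le N=O(d\log^2n)$. Let $\mathcal U$ be the set of $\mu\nrt\lambda$ with $\mu_1\ge n-t-1$. For $\mu\in\mathcal U$, choose tableaux $T_\mu$ of type $\mu$ so that the vectors $\Delta_{T_\mu}$ have disjoint supports. Let $\mathcal E$ be the set of their $O(1)$ terms, and $\mathcal E^-$ the set of negative terms.

A single matching has seminorm at most $d$, by the proof of Lemma \ref{lem:sample}. So Theorem \ref{thm:robust} applies to $x-\one_{\mathcal E^-}$ and $\mathcal E$. Adding $\mathcal E^-$ to the resulting set gives a $\lambda$-factorisation. It remains one when we add any subfamily of the $\Delta_{T_\mu}$ to its characteristic vector.

Run through $\mathcal U$ in a linear extension of dominance, starting at the top. At $\mu$, add $\Delta_{T_\mu}$ if exactly $N/N_\mu$ members of the current set refine $P(T_\mu)$. By Theorem \ref{thm:basis}(i), this changes that count by one and leaves the earlier counts unchanged. The final set is not a $\mu$-factorisation for any $\mu\in\mathcal U$. Every other $\mu\nrt\lambda$ is dominated by $(n-t-1,t+1)\in\mathcal U$, and so is excluded by Theorem \ref{thm:BK}.
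\end{proof}

\section{Examples for small $t$}

Table \ref{tab} lists the admissible indices for some partitions. Each of them occurs, provided that both $c$ and $c_{\max}-c$ reach the threshold shown.

\begin{table}[ht]
\begin{tabular}{lll}
\toprule
$\lambda$ & Admissible indices $c$ & Threshold\\
\midrule
$(n-t,1^t)$ & all & $C_t\,n^t\log^2n$\\
$(n-2,2)$ & $3\mid cn$ & $C_2\,n^2\log^2n$\\
$(n-3,2,1)$ & $3\mid c(n-1)$ & $C_3\,n^3\log^2n$\\
$(n-3,3)$ & $5\mid cn$ and $3\mid cn(n-1)$ & $C_3\,n^3\log^2n$\\
\bottomrule
\end{tabular}
\vspace{1ex}
\caption{Existence of $\lambda$-factorisations by Theorem \ref{thm:main}(b).}\label{tab}
\end{table}

The first three questions in \cite[\S6]{BK} ask for an infinite family of $(n-2,2)$-factorisations other than hyperfactorisations, for a non-trivial $(n-3,3)$-factorisation, and for a non-trivial $(n-3,1,1,1)$-factorisation. By Corollary \ref{cor:sharp}, all three exist for every large $n$, with $O(n^4\log^2n)$ matchings in the first case and $O(n^6\log^2n)$ in the other two. Our proof is probabilistic, and gives neither explicit examples nor examples of index 1.

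\section{Open questions}

\begin{enumerate}
\item Can the factor $\log^2n$ be removed from Theorem \ref{thm:main}(b)?
\item Does an analogue of Theorem \ref{thm:main} hold for partitions of a $kn$-set into $k$-sets, where $k\ge3$?
\item For fixed $t\ge2$, are there $(n-t,1^t)$-factorisations of bounded index for all large $n$? Our method cannot give an index of smaller order than $n^t$, since the effects in Lemma \ref{lem:absorb} for $j=t$ must span a space of dimension $\Theta(n^{2t})$.
\end{enumerate}

\end{document}
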